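\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\dd{\hbox{-}}

\title{A near-polynomial bound for on-line colouring\\ with the five-vertex path excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An {\em on-line} colouring algorithm is shown the vertices of a graph one at a time, and must colour each
before it sees the next. We give such an algorithm that uses $\omega^{O(\log \omega)}$ colours on every graph with clique
number $\omega$ and no induced five-vertex path. The best earlier bound, proved by Kierstead, Penrice and Trotter in 1995, is
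exponential in $\omega$. If the six-vertex path is excluded instead, no bound in terms of $\omega$ is possible.
Whether our bound can be made polynomial remains open.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $P_t$
for the path with $t$ vertices. A graph is {\em $P_t$-free} if none of its induced subgraphs is a copy of $P_t$.

An {\em on-line colouring algorithm} receives the vertices of a graph in an order chosen by an adversary, each with its
edges to the earlier vertices. It must colour each vertex on arrival, differently from its earlier neighbours, and may
never change a colour. All our algorithms are deterministic. The simplest is {\em First-Fit}, which always uses the least
positive integer available.

For which $t$ can $P_t$-free graphs be coloured on-line with a number of colours that depends only on the clique number?
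First-Fit colours $P_4$-free graphs optimally, while no on-line algorithm uses a bounded number of colours on all bipartite
$P_6$-free graphs~\cite{GL88}. The remaining case was decided by Gy\'arf\'as and Lehel~\cite{GL91}:

\begin{thm}\label{GL}
There are a function $f$ and an on-line algorithm that colours every $P_5$-free graph $G$ with at most $f(\omega(G))$ colours.
\end{thm}

Kierstead, Penrice and Trotter~\cite{KPT95} showed that First-Fit is such an algorithm. With a different algorithm they obtained
the following, which as far as we know has not been improved:

\begin{thm}\label{KPT}
There is an on-line algorithm that colours every $P_5$-free graph $G$ with at most $(4^{\omega(G)}-1)/3$ colours.
\end{thm}

For many years the best off-line bounds were exponential as well. That changed with a theorem of Scott, Seymour and
Spirkl~\cite{SSS}:

\begin{thm}\label{SSS}
Every $P_5$-free graph with clique number $\omega\ge 3$ can be coloured with at most $\omega^{\log_2\omega}$ colours.
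\end{thm}

Nguyen~\cite{Nguyen} has since proved a polynomial bound. But both arguments make extremal choices in the finished graph,
and neither gives an on-line algorithm. This leaves the question:

\begin{thm}\label{question}
{\bf Question: }Must an on-line algorithm for $P_5$-free graphs use a number of colours that is exponential in the clique number?
\end{thm}

We show that the answer is no:

\begin{thm}\label{main}
There are a constant $c$ and an on-line algorithm that colours every $P_5$-free graph with clique number $\omega\ge 2$ using at most
$\omega^{c\log_2\omega}$ colours.
\end{thm}

The algorithm need not be told $\omega$. We have not been able to prove a polynomial bound, and we have made no attempt to optimize
$c$ or the running time. A comparable step from exponential to near-polynomial was taken by Bosek and Krawczyk~\cite{BK} for
on-line chain partitions of posets, by other methods.

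(First-Fit does not satisfy \ref{main}. Here is an example, for which we claim no novelty. Suppose that First-Fit uses $n$ colours on
a $P_5$-free graph $G$. For $1\le j\le n$ present a separate copy $A_j$ of the part of $G$ with colours at most $j$. Then present a stable
set $\{a_0,\ldots,a_n\}$, with $a_j$ adjacent to all of $A_1,\ldots,A_j$, and then a copy of $G$ with every vertex adjacent to every $a_j$.
First-Fit now uses $2n+1$ colours, and the clique number has gone up by one. The new graph is $P_5$-free, because it arises by
substituting $P_5$-free graphs for vertices of a bipartite graph with nested neighbourhoods. So First-Fit can be made to use
$2^\omega-1$ colours.)

Our proof is built on the key idea of~\cite{SSS}. A set of vertices that is complete to a large clique has small clique number, and
so is cheap to colour by induction. Excluding $P_5$ forces many sets to be complete to one another, and once the cheap sets are set
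aside, the clique number of what is left has dropped by one. The pivots in section~3 come from the proof of \ref{SSS} too. We also use
Wagon's device~\cite{Wagon} of labelling a vertex by two non-neighbours in a fixed clique, and Kierstead's
device~\cite{Kierstead} of keeping a vertex in a class unless it completes a large clique there.

The main obstacle on-line is that a vertex may be coloured long before the large clique that would have shown it to be cheap. That
clique, and everything that grows around it, must then avoid the colours of such early vertices. We shall prove that the early
vertices occupy only polynomially many places in our decomposition, however many of them there are.

A {\em $k$-clique} is a clique with exactly $k$ vertices. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$ and
$\omega(X)$ for its clique number, and call $X$ {\em connected} if $G[X]$ is. The set of neighbours of $v$ is $N(v)$.
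A vertex $v\notin X$ is {\em complete} to $X$ if $X\subseteq N(v)$, {\em anticomplete} to $X$ if $X\cap N(v)=\emptyset$, and
{\em mixed} on $X$ otherwise. A set disjoint from $X$ is complete or anticomplete to $X$ if all its members are.

\section{Two labelling lemmas}

In this section we handle two kinds of cheap vertices. To {\em label} a sequence of vertices on-line means to give each a label
as it appears; adjacent vertices may have the same label. We shall often use the following well-known fact
(see~\cite{SSS,Nguyen}):

\begin{thm}\label{mixed}
Let $A,B$ be disjoint connected sets in a $P_5$-free graph, anticomplete to each other. Then no vertex is mixed on both.
\end{thm}
\Proof
Suppose that $v$ is mixed on both. By connectedness there are edges $aa'$ in $A$ and $bb'$ in $B$ with $a,b\in N(v)$ and $a',b'\notin N(v)$.
Then $a'\dd a\dd v\dd b\dd b'$ is an induced path, which is impossible. This proves \ref{mixed}.~\bbox

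For the rest of the section, and in \ref{partition}, we fix an integer $w\ge 10^7$, and put
$$e=\lfloor w/10^7\rfloor\qquad\text{and}\qquad k=w-e.$$
The graph $G$ is $P_5$-free, with $\omega(G)\le w$. Thus {\em at most $e$ vertices of any clique are complete to a given $k$-clique}.

\begin{thm}\label{local}
Let $Q$ be a known clique of $G$. Suppose that vertices outside $Q$ are given one at a time, each with at least $w/8$ neighbours in $Q$. They
can be labelled on-line, from a set of $w^2+1$ labels that depends only on $w$, so that every clique whose members all have the same
label has size at most $w-w/400$.
\end{thm}
\Proof
Let $Q=\{q_1,\ldots,q_{|Q|}\}$. We label a new vertex $x$ by the first of the following rules that applies.
\begin{itemize}
\item If $x$ is complete to $Q$, its label is $0$.
\item Suppose that $x$ has distinct non-neighbours $q_i,q_j$, and there is a clique $P$ of at least $w/400$ previously labelled
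vertices, each adjacent to $x$ and $q_j$ and not to $q_i$. Then the label of $x$ is one such pair $(i,j)$.
\item Otherwise the label of $x$ is some $i$ such that $x$ is nonadjacent to $q_i$.
\end{itemize}
Let $K$ be a nonempty clique whose members have the same label. If the label is $0$ then $|K|\le w-|Q|\le 7w/8$.

Suppose that the label is $(i,j)$. Choose $x\in K$, and let $P$ be the clique used to label $x$. The sets $K$ and $\{q_i,q_j\}$ are
anticomplete. Every vertex of $P$ is mixed on $\{q_i,q_j\}$ and has a neighbour in $K$, so $P$ is complete to $K$ by \ref{mixed}. Hence
$|K|\le w-w/400$.

Finally, suppose that the label is $i\ge 1$. Let $a=\lceil w/20\rceil$. We may assume that $|K|>a$; let $K_1$ consist of the first $a$ members of
$K$. Let $T$ be the set of vertices in $Q$ with at least $w/400$ neighbours in $K_1$. Counting the edges between $K_1$ and $Q$ gives
$$aw/8\le a|T|+w^2/400\le a|T|+aw/20,$$
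and so $|T|\ge 3w/40$. If some $x\in K\setminus K_1$ were nonadjacent to some $q_j\in T$, the second rule would have applied to $x$, with
$P=K_1\cap N(q_j)$. So $T$ is complete to $K\setminus K_1$, and
$$|K|\le a+w-3w/40\le w-w/400.$$
This proves \ref{local}.~\bbox

The second lemma is about vertices that are complete to large cliques. Each such clique makes its own vertices cheap, but there is no
bound on the number of cliques.

\begin{thm}\label{cores}
Suppose that vertices $y$ of $G$ are given one at a time, each with a $k$-clique $Q(y)$ to which it is complete. Suppose that any two of
these cliques are either equal, or disjoint and anticomplete, and that none of them contains a given vertex. Then the given vertices can be labelled
on-line, from a set of $w^2+2$ labels that depends only on $w$, so that every clique whose members all have the same label has size at most $k$.
\end{thm}
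\Proof
For given vertices $y,z$, we say that $y$ {\em touches} $z$ if $y$ has a neighbour in $Q(z)$. In particular $y$ touches $z$ whenever
$Q(y)=Q(z)$, and $y$ touches itself.

\claim{1}{If $A,B$ are cliques of given vertices, there are at most $e(|A|+|B|)$ pairs $(y,z)\in A\times B$ such that $y$ touches $z$.}
For each $z\in B$, at most $e$ members of $A$ are complete to $Q(z)$. By \ref{mixed}, each $y\in A$ is mixed on at most one of the cliques $Q(z)$,
and that clique equals $Q(z)$ for at most $e$ members $z$ of $B$. This proves (1).

\medskip

Let $t=\lceil w/4\rceil$. We keep a list of $t$-cliques of given vertices, called {\em references}; initially it is empty. A vertex $y$ is
{\em attached} to a reference $R$ if $y$ has at least $t/2$ neighbours in $R$ that it does not touch. When $y$ is given we proceed as follows.
\begin{itemize}
\item If $y$ is attached to some reference, let $R(y)$ be the earliest such reference in the list.
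\item If not, suppose that there is a $t$-clique of previously given vertices, all adjacent to $y$ and none touched by $y$. Add one such clique
to the end of the list, and call it $R(y)$.
\item If neither case applies, give $y$ the label $*$.
\end{itemize}
For each reference $R$, we run a separate copy of \ref{local}, with $Q=R$, to label the vertices $y$ with $R(y)=R$. This is possible
since $t/2\ge w/8$. All copies use the same set of labels.

Let $K$ be a clique whose members have the same label, and let $n=|K|\ge 1$. Suppose first that the label is $*$. Then each member of $K$
touches all but at most $t-1$ of the earlier members. By (1), $\binom n2\le n(t-1)+2en$, and so $n\le 2t+4e\le k$.

So we may assume that the label is not $*$. Let $K'$ be the set of members of $K$ that touch at most $w/2000$ members of $K$. By (1),
$|K\setminus K'|\le 4000e$, and we may assume that $K'\ne\emptyset$. Choose $y_0\in K'$ with $R=R(y_0)$ as early in the list as possible.
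Say that $y\in K$ and $z\in R$ are {\em linked} if one of them touches the other. Call $y\in K'$ {\em typical} if $y_0$ does not touch $y$, and $y$ is linked with at
most $t/8$ members of $R$. By (1) there are at most $2e(n+t)\le 4ew$ linked pairs. Since $t/8\ge w/32$, at most $w/2000+128e$
members of $K'$ are not typical.

\claim{2}{If $y$ is typical then $R(y)=R$.}
Let $A$ be the set of neighbours of $y_0$ in $R$ that $y_0$ does not touch, and let $B$ be the set of members of $R$ not linked with $y$. Then
$|A|\ge t/2$ and $|B|\ge 7t/8$, so $|A\cap B|\ge 3t/8$. Choose $h\in Q(y)$.

Every $z\in A\cap B$ is adjacent to $y$; for otherwise, with $h'\in Q(z)$, the path $h'\dd z\dd y_0\dd y\dd h$ would be induced.
Now let $z'\in B$ be nonadjacent to $y$. Every $z\in A\cap B$ touches $z'$; for otherwise, with $h'\in Q(z')$, the path
$h'\dd z'\dd z\dd y\dd h$ would be induced. By (1) applied to $R,R$, there are therefore at most $2et/(3t/8)\le 3t/8$ such vertices $z'$.
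Hence $y$ has at least $t/2$ neighbours in $B$, and so $y$ is attached to $R$.

By the choice of $y_0$, the reference $R(y)$ is not earlier than $R$. If it were later, then $R$ would have been in the list when $y$ was given,
and the first rule would have chosen $R$ or an earlier reference. This proves (2).

\medskip

By (2), all typical vertices were labelled by the same copy of \ref{local}. Consequently
$$n\le (w-w/400)+4000e+w/2000+128e\le w-w/1000\le k.$$
This proves \ref{cores}.~\bbox

\section{The main proof}

The next result reduces the clique number by a constant factor at a polynomial cost, and \ref{main} will follow by iterating it.

\begin{thm}\label{partition}
Let $w\ge 10^7$ be an integer, let $e=\lfloor w/10^7\rfloor$, and let $k=w-e$. There is an on-line algorithm that partitions the vertex set of every $P_5$-free graph
$G$ with $\omega(G)\le w$ into at most $3w^5$ sets, each with clique number at most $k$.
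\end{thm}
\Proof
The algorithm maintains a growing rooted tree, whose nodes we call {\em cells}. Initially there is one cell, the {\em top cell}.
Each new vertex of $G$ enters the top cell, and moves down the tree until it {\em stops} at some cell.

Every cell $\mu$ has a set $Z_\mu$ of vertices, initially empty, and some cells also have a vertex called a {\em pivot}. A {\em piece} of $\mu$ is the
vertex set of a component of $G[Z_\mu]$ that includes a $k$-clique. We shall see in (1) that pieces never merge, so we may regard a
piece as a single object that grows with time.

When a new piece $H$ of $\mu$ appears, we fix a $k$-clique in it, called its {\em core}. We also create a child of $\mu$, called the
{\em main cell} of $H$. Suppose that $\mu$ is the main cell or side cell of a piece $H_0$, and that some vertex $v$ in the core of $H_0$ has a neighbour in
the core of $H$. In this case we make one such $v$ the pivot of the main cell of $H$, and we give that cell a child, called the
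{\em side cell} of $H$. No other cells have pivots; in particular, side cells do not.

When a vertex $x$ enters a cell $\mu$, we do the following.
\begin{itemize}
\item If $x$ is complete to the core of some piece of $\mu$, then $x$ stops at $\mu$, with {\em type 1}.
\item Otherwise, if $\mu$ has a pivot and $x$ is adjacent to it, then $x$ enters the side cell that is a child of $\mu$.
\item Otherwise $x$ is added to $Z_\mu$. If $x$ is not complete to any $k$-clique included in $Z_\mu$, then $x$ stops at $\mu$, with {\em type 2}.
\item In the remaining case, $x$ has joined a piece $H$ of $\mu$ that existed before $x$ arrived. If $x$ has at least $w/8$ neighbours in the core of
$H$, then $x$ stops at $\mu$, with {\em type 3}. If not, $x$ enters the main cell of $H$.
\end{itemize}
A vertex only enters cells that existed before it arrived, so every vertex stops. The claims below hold at every moment.

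\claim{1}{Pieces never merge, and no vertex of a piece is complete to its core.}
If $x$ has neighbours in two pieces of $\mu$, then by \ref{mixed} it is complete to one of them, and so it is not added to $Z_\mu$. Thus pieces never merge.
Now suppose that a new piece with core $Q$ appears when $x$ is added to $Z_\mu$. At this moment every $k$-clique in the piece contains $x$. So no
$u\in Z_\mu$ is complete to $Q$, since otherwise $(Q\setminus\{x\})\cup\{u\}$ would be a $k$-clique in the piece. Vertices that arrive later and are complete to
$Q$ are not added to $Z_\mu$. This proves (1).

\medskip

We say that a piece $H'$ is a {\em successor} of a piece $H$ if $H'$ is a piece of the main cell or side cell of $H$. This makes the pieces into a
rooted forest. If $H'$ is a successor of $H$, then $H'\subseteq H$, and every vertex of $H'$ lies outside the core of $H$ and has fewer than $w/8$ neighbours in it.

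\claim{2}{Suppose that the main cell of a piece $H$ has pivot $v$. Then no vertex of $H\cap N(v)$ is mixed on a connected subset of $H\setminus N(v)$. In
particular, no vertex that enters the side cell of $H$ is mixed on a piece of the main cell of $H$.}
Otherwise there is an induced path $v\dd x\dd y\dd z$ with $x,y,z\in H$. The piece $H$ is a successor of a piece whose core $Q$ contains $v$. Each of
$x,y,z$ has fewer than $w/8$ neighbours in $Q$, and $3w/8<k$, so some $q\in Q$ is nonadjacent to all three. But then
$q\dd v\dd x\dd y\dd z$ is an induced path. This proves (2).

\claim{3}{Let $H_1,\ldots,H_r$ be pieces, each after the first a successor of the one before. Then $r\le 2e+2$.}
Every piece has clique number between $k$ and $w$, so it is enough to prove that $\omega(H_{i+2})<\omega(H_i)$ for $1\le i\le r-2$. We may assume that $i=1$. It
suffices to find a vertex of $H_1$ that is complete to $H_3$. Let $Q_1,Q_2$ be the cores of $H_1,H_2$.

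Suppose first that $Q_1$ is anticomplete to $Q_2$. Among the vertices of $H_1$ that are anticomplete to $Q_1$, let $C$ be the maximal connected set
that includes $Q_2$. Let $U$ be the set of vertices in $H_1\setminus C$ with a neighbour in $C$. Then $U\ne\emptyset$, because $H_1$ is connected. Every
$u\in U$ lies outside $Q_1$ and has a neighbour in $Q_1$, so it is mixed on $Q_1$ by (1). Hence $U$ is complete to $C$, by \ref{mixed}. In particular $U$ is complete
to $Q_2$, and so $U\cap H_2=\emptyset$ by (1). Since $H_2$ is connected, it follows that $H_2\subseteq C$. Thus every vertex of $U$ is complete to $H_3$.

We may therefore assume that the main cell of $H_2$ has a pivot $v\in Q_1$, with a neighbour in $Q_2$. If $H_3$ is a piece of the side cell of $H_2$, then $v$ is
complete to $H_3$. If not, let $C$ be the maximal connected subset of $H_2\setminus N(v)$ that includes $H_3$. Since $H_2$ is connected and contains a neighbour
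of $v$, some $u\in H_2\cap N(v)$ has a neighbour in $C$. By (2), $u$ is complete to $C$ and hence to $H_3$. This proves (3).

\medskip

Let $D$ be a piece of a cell $\mu$. If $\mu$ has a pivot, let $S(D)$ be the set of vertices that have entered the side cell that is a child of $\mu$ and are complete to $D$.
If $\mu$ has no pivot, let $S(D)=\emptyset$. By the first rule of the algorithm, every member of $S(D)$ arrived and stopped before $D$ appeared. By (2), the set
$S(D)$ does not change as $D$ grows. These are the early vertices mentioned in the introduction.

\claim{4}{For every piece $D$, the members of $S(D)$ stop in at most $(2e+1)^2$ different cells.}
We may assume that the cell of which $D$ is a piece has a pivot. Let $\sigma$ be the side cell that is its child, and let $X$ be the set of vertices that have
entered $\sigma$. Write $S=S(D)$, and choose $d\in D$. Then $d\notin X$, and by (2), $X\setminus S$ is anticomplete to $D$. Every clique contains at most $e$ members of $S$.

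Let $\mathcal P$ be the set of pieces $H$, of $\sigma$ or of its descendants, such that some member of $S$ entered the main cell of $H$. Choose such a member $y_H$ for each
$H\in\mathcal P$. Every $H\in\mathcal P$ is a subset of $X$ that contains $y_H\in S$ and includes a $k$-clique. Since $k>e$, it follows that $d$ is mixed on $H$.

Let $H,H'\in\mathcal P$, where neither is an ancestor of the other in the forest of pieces. We will show that $y=y_H$ and $y'=y_{H'}$ are adjacent. Follow the two vertices down
from $\sigma$, and let $A,A'$ be the first two different pieces whose main cells are entered by $y,y'$ respectively. Thus $A,A'\in\mathcal P$, with $y\in A$ and $y'\in A'$,
and $A,A'$ are either both pieces of $\sigma$, or successors of the same piece. Since $d$ is mixed on both, \ref{mixed} implies that they are not pieces of the same cell.
So we may assume that $A$ is a piece of the main cell of some piece, and $A'$ is a piece of the corresponding side cell $\tau$.

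Suppose that $y,y'$ are nonadjacent. Then $y'$ is anticomplete to $A$, by (2). Since $y'$ entered the main cell of $A'$, it is complete to a $k$-clique $W\subseteq Z_\tau$. At most
$e$ members of $W$ are complete to $A$, and at most $e$ belong to $S$. Since $k>2e$, there exists $x\in W$ with neither property. By (2), $x$ is anticomplete to $A$; and $x$ is nonadjacent to $d$,
because $x\in X\setminus S$. So $\{x,y'\}$ and $A$ are disjoint connected sets, anticomplete to each other, and $d$ is mixed on both. This contradicts \ref{mixed}, and so $y,y'$ are adjacent.

Consequently the vertices $y_H$, over all $H\in \mathcal P$ with no proper descendant in $\mathcal P$, are distinct and form a clique in $S$. So there are at most $e$ such pieces, and
(3) gives $|\mathcal P|\le e(2e+2)$. Every cell at which a member of $S$ stops is either $\sigma$, or the main cell or side cell of a member of $\mathcal P$. The number of these
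cells is at most $1+2e(2e+2)=(2e+1)^2$. This proves (4).

\medskip

When a cell $\mu$ is created, we give it a {\em palette}, which is a number in $\{1,\ldots,w^3\}$. We choose it to be different from
\begin{itemize}
\item the palette of every proper ancestor of $\mu$; and
\item the palette of every cell at which a member of $S(D)$ stopped, for every piece $D$ whose main cell is $\mu$ or an ancestor of $\mu$.
\end{itemize}
All these palettes are known when $\mu$ is created. By (3) there are at most $2e+2$ such pieces $D$, and $\mu$ has at most $4e+4$ proper ancestors. By (4), at most
$4e+4+(2e+2)(2e+1)^2<w^3$ values are forbidden, so the choice is possible.

\claim{5}{If two adjacent vertices stop at different cells, then these cells have different palettes.}
We may assume that neither cell is an ancestor of the other. Let $\mu$ be the last cell entered by both vertices; they went on to different children of $\mu$. Different
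pieces of $\mu$ are anticomplete, so the two children are not both main cells. Hence one of the vertices, say $y$, entered a side cell, and the other, say $x$, entered the
main cell of a piece $D$ of $\mu$. Since $x\in D$ is adjacent to $y$, it follows from (2) that $y\in S(D)$. So the palette of the cell where $x$ stopped was chosen to be different
from that of the cell where $y$ stopped. This proves (5).

\medskip

It remains to label the vertices that stop at a cell $\mu$. The cores of the pieces of $\mu$ are disjoint and pairwise anticomplete, and the vertices of type 1 at $\mu$ are not in $Z_\mu$. So we can
label these vertices by a copy of \ref{cores}. The vertices of type 2 all get one label. For each piece $H$ of $\mu$, we label the vertices of $H$ that stop at $\mu$ with type 3 by a copy of
\ref{local}, taking $Q$ to be the core of $H$.

Two vertices are placed in the same set of the partition if their cells have the same palette, and they have the same type and the same label. This is decided on-line,
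and the number of sets is at most $w^3(2w^2+4)\le 3w^5$.

Let $K$ be a clique included in one of the sets. By (5), all its members stop at the same cell $\mu$. If they have type 1, then $|K|\le k$ by \ref{cores}. If they have type 2, then
$K\subseteq Z_\mu$ and the last of them is not complete to $k$ earlier ones, so $|K|\le k$. If they have type 3, then they all lie in one piece of $\mu$, and
$|K|\le w-w/400\le k$ by \ref{local}. This proves \ref{partition}.~\bbox

Finally we return to \ref{main}:

\begin{thm}\label{main2}
There are a constant $c$ and an on-line algorithm that colours every $P_5$-free graph with clique number $\omega\ge 2$ using at most
$\omega^{c\log_2\omega}$ colours.
\end{thm}
\Proof
Let $g(w)$ be the least number of colours with which some on-line algorithm can colour all $P_5$-free graphs with clique number at most $w$. The function $g$ is
non-decreasing, and by \ref{KPT} it is finite. Let $c_0=g(10^7)$.

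For $w\ge 10^7$ we can apply \ref{partition}, and colour each set of the partition on-line with its own colours. Hence
$$g(w)\le 3w^5\, g\big(w-\lfloor w/10^7\rfloor\big).$$
Since $\lfloor w/10^7\rfloor\ge w/(2\cdot 10^7)$, at most $2\cdot 10^7\ln w+1$ applications of this inequality bring the argument of $g$ below $10^7$. So for all $w\ge 1$,
$$g(w)\le c_0\,(3w^5)^{2\cdot 10^7\ln w+1}.$$

If the clique number $\omega$ is not known in advance, let $V_w$ be the set of vertices $x$ such that $x$ and the vertices before it induce a graph with clique number exactly $w$. Then
$\omega(V_w)\le w$, and we colour $V_w$ on-line with $g(w)$ colours that are used nowhere else. In total this takes at most $\omega\, g(\omega)$ colours. For a sufficiently large constant $c$,
this is at most $\omega^{c\log_2\omega}$ for all $\omega\ge 2$. This proves \ref{main2}.~\bbox

\end{document}
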